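\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The $s-d$ Transition in Heavy Mesons\\
and the Decay $D_s^*\to D\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $|\Delta s|=1$ mixing of heavy mesons is reanalyzed and extended
to the vector states. In the heavy quark limit the long distance part
of $\bar B_s^0-\bar B^0$ mixing is shown to cancel from
$\bar B^0\to D_s^{(*)+}l\bar\nu$ at zero recoil. A charm matrix element
remains, which for $D_s^+$ follows from published lattice results and
gives a probability $(1.2\pm0.3)\times10^{-12}$. The $D_s^*-D^*$ mixing
induces the decay $D_s^*\to D\pi$. We predict a branching ratio
$(2.5^{+1.4}_{-1.1})\times10^{-7}$ in the standard model, six orders of
magnitude above those of the channels proposed before.
\end{abstract}
\vspace{0.5cm}
{\it PACS}: 12.39.Hg, 13.20.He, 13.25.Ft, 14.40.Lb

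\section{Introduction}

Nonleptonic $|\Delta s|=1$ amplitudes are hard to predict, as the
history of the $\Delta I=1/2$ rule shows. The Wilson coefficients are
well known, but the matrix elements contain light quark loops governed
by long distances. A hadron with a valence charm quark offers a simpler
situation, because the weak interaction can act on that quark directly.

With $\lambda_q=V_{qd}^*V_{qs}$, the effective hamiltonian above the
charm scale is \cite{bbl}
\begin{equation}
H_{eff}=\frac{G_F}{\sqrt2}\Big[\lambda_u\sum_{i=1}^2C_i\,(Q_i^u-Q_i^c)
-\lambda_t\Big(\sum_{i=1}^2C_iQ_i^c+\sum_{i\ge3}C_iQ_i\Big)\Big]
+{\rm h.c.},
\label{heff}
\end{equation}
where $Q_{i\ge3}$ are the penguin operators and
\begin{equation}
Q_1^q=(\bar d_iq_j)_{\rm V-A}(\bar q_js_i)_{\rm V-A},\qquad
Q_2^q=(\bar dq)_{\rm V-A}(\bar qs)_{\rm V-A}.
\end{equation}
Zhang \cite{zhang} pointed out that this interaction mixes $D_s^+$ with
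$D^+$ and $\bar B_s^0$ with $\bar B^0$. He estimated the probabilities
as $2\times10^{-12}$ and $5\times10^{-14}$, proposed
$D^+\to\phi\bar l\nu$ and $\bar B^0\to D_s^{(*)+}l\bar\nu$ as signals,
and concluded that they cannot be seen. We know of no later treatment
of these mixings.

Related work has mostly concerned the baryon decays
$\Xi_Q\to\Lambda_Q\pi$ \cite{cheng,voloshin}, which have now been
observed \cite{lhcb}. Voloshin \cite{voloshin} expressed the difference
of their charm and bottom amplitudes through the four-quark matrix
elements which control lifetime differences, and we carry this idea over
to the mesons. Faller and Mannel \cite{fm} surveyed the heavy flavor
conserving decays. For the pseudoscalar mesons they noted that no pion
can be emitted, and found semileptonic branching ratios of at most
$4.4\times10^{-8}$. The studies of weak $D_s^*$ decays known to us,
such as \cite{yang,lcsr}, treat modes in which charm disappears.

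Here we show that the proposed $\bar B^0$ decay measures the mixing of
the charmed mesons, and we calculate it. We also find a much larger
effect of the transition, the charm conserving decay $D_s^*\to D\pi$,
which to our knowledge has not been calculated before.

Section 2 relates the mixing to observable amplitudes. Section 3 deals
with the short distance part and Section 4 with the matrix elements.
The numbers and their limitations are given in Section 5.

\section{General features of the transition}

Let $M_s,M_d$ be the strange and nonstrange members of a pair
$M=D,D^*,B$. For mesons at rest we define
\begin{equation}
\Delta^M=\frac{\langle M_s|H_{eff}|M_d\rangle}{2\sqrt{m_{M_s}m_{M_d}}},
\qquad \delta^M=m_{M_s}-m_{M_d},\qquad
\theta^M=\frac{\Delta^M}{\delta^M}.
\end{equation}
All the widths are negligible compared with $\delta^M\sim100$ MeV.
We write $H_0$ for the strong hamiltonian and $H_w=\int d^3x\,H_{eff}$.

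A single angle $\theta^M$ is not an observable. Let
$N=\int d^3x\,d^\dagger s$, and rotate the quark fields with
$\exp[\eta(N-N^\dagger)]$, where $\eta={\cal O}(G_F)$. This adds to
$H_w$ the term
\begin{equation}
\eta[N,H_0]+{\rm h.c.}=\eta\,(m_s-m_d)\int d^3x\,\bar ds+{\rm h.c.},
\end{equation}
the weak mass term, which is known to have no physical effect
\cite{fkw}. It shifts $\theta^M$ by $-\eta\langle M_s|N|M_d\rangle$,
with states normalized to one. Since $N$ is a generator of SU(3), the
shift is the same for all three pairs up to ${\cal O}(\delta^2)$
\cite{ag}. Only differences of angles can therefore be measured.

To see which difference occurs, let $j$ be the $b\to c$ current. To
first order in $H_w$, its matrix element between $i=\bar B^0$ and
$f=D_s^{(*)+}$ is
\begin{equation}
A_{fi}=\langle f|H_w\frac1{E_f-H_0}\,j|i\rangle
+\langle f|j\,\frac1{E_i-H_0}H_w|i\rangle .
\label{pt}
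\end{equation}
As $m_s\to m_d$, the only singular terms come from the intermediate
state $D^{(*)+}$ in the first term and $\bar B_s^0$ in the second. The
two matrix elements of $j$ become equal in this limit, so that
\begin{equation}
\rho^{(*)}\equiv\frac{A_{fi}}{\langle D^{(*)+}|j|\bar B^0\rangle}
=\theta^{D^{(*)}}-\theta^B+{\cal O}(G_F\delta^0)
\label{pole}
\end{equation}
at any recoil. Only the term $\theta^B$ was kept in \cite{zhang}.

At zero recoil the regular terms vanish in the heavy quark limit, for
any value of $m_s$. In this limit \cite{iw} a state is a product of the
flavor of the heavy quark, its spin, and a state of the light degrees
of freedom. After the heavy masses are removed, $H_0$ acts on the last
factor only, and the three $\delta^M$ have a common value $\delta$. The
current at zero recoil acts on the first two factors only, and so
$[j,H_0]=0$. Thus $j|i\rangle$ is an eigenstate of $H_0$ with energy
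$E_i$, and $j^\dagger|f\rangle$ is one with energy $E_f=E_i+\delta$.
Eq.~(\ref{pt}) becomes
\begin{equation}
A_{fi}=\frac1\delta\,\langle f|\,[H_w,j]\,|i\rangle .
\end{equation}
Moreover, $j|i\rangle$ is a combination of $D^+$ and $D^{*+}$, and
$j^\dagger|f\rangle$ is a combination of $\bar B_s^0$ and
$\bar B_s^{*0}$. Since $H_w$ conserves angular momentum, one state
survives in each term, and
\begin{equation}
\rho^{(*)}=\frac{\Delta^{D^{(*)}}-\Delta^B}{\delta}
\qquad\mbox{(zero recoil, heavy quark limit)}.
\label{exact}
\end{equation}
No excited or multiparticle state contributes. Any part of $H_w$ which
acts only on the light degrees of freedom commutes with $j$ and drops
out, whatever its size.

The two $W$ bosons can also be attached in other ways, for instance as
$b\bar d\to c\bar u$ followed by $\bar u\to\bar sl\bar\nu$. At zero
recoil these diagrams contain a quark whose virtuality is set by the
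heavy masses. They give local four-quark operators with coefficients of
order $G_F/m_Q$, and correct (\ref{exact}) at relative order
$\delta/m_Q$.

The vector pair has a further feature. The $D_s^{*+}$ lies 108 MeV above
the $D\pi$ threshold, and only strangeness forbids a strong decay. Its
$D^{*+}$ component does decay strongly. Scaling the measured $D^{*+}$
width by the $P$-wave phase space gives about 9 MeV at the $D_s^*$ mass,
while the total width of $D_s^*$ is only about 60 eV \cite{meng}. Hence
\begin{equation}
{\cal B}(D_s^*\to D\pi)\sim|\theta^{D^*}|^2\,
\frac{9\ {\rm MeV}}{60\ {\rm eV}}\sim10^5\,|\theta^{D^*}|^2 .
\label{naive}
\end{equation}
The angle to be subtracted in this case is that of the weak $K-\pi$
mixing. It is included in the full amplitude of Section 4.

\section{The short distance analysis}

In the $\lambda_u$ term of (\ref{heff}), the $u$ and $c$ loops cancel
in the mixing into penguin operators as long as $\mu>m_c$. The operators
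$(\bar ds)(\bar bb)$ at $\mu=m_b$ therefore carry $\lambda_t$, whereas
in \cite{zhang} they were multiplied by $\lambda_u$. Since
$|\lambda_t/\lambda_u|\simeq1.6\times10^{-3}$, we drop the $\lambda_t$
term, apart from an estimate of its size below.

The Wick contractions of the $\lambda_u$ term fall into two classes.
In the first, the charm fields of $Q_i^c$ are contracted with the
valence quarks. In the second, the $u$ or $c$ fields of the operator
close into a loop, and the heavy valence quark is a spectator. Calling
these contributions $W$ and $h$, we have
\begin{equation}
\Delta^D=W_P+h_P(m_c),\quad \Delta^{D^*}=W_V+h_V(m_c),\quad
\Delta^B=h_P(m_b),
\end{equation}
where the argument of $h$ is the mass of the spectator.

In $h$ the spectator takes part only through its coupling to gluons.
For soft gluons this coupling is independent of its mass and spin up to
$\Lambda_{QCD}/m_Q$. A single exchanged gluon carries only the soft
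momentum transfer, so a hard exchange needs at least two gluons. The
three $h$'s thus differ only by power corrections and by local terms of
order $\alpha_s^2(m_c)$. To this accuracy (\ref{exact}) reads
\begin{equation}
\rho=\frac{W_P}{\delta^D},\qquad \rho^*=\frac{W_V}{\delta^{D^*}}.
\label{rho}
\end{equation}

The contribution $W$ is unchanged if the outgoing charm quark is given
a different flavor with the same mass. The operators then contain four
distinct flavors, and cannot mix with penguins or with $\bar ds$.
Consequently $W$ is by itself independent of $\mu$ and free of the
ambiguity described in Section 2. Its coefficients $C_\pm=C_2\pm C_1$
are, at next-to-leading order in the NDR scheme \cite{bw,bbl},
\begin{eqnarray}
C_\pm(\mu)&=&\Big(\frac{\alpha_W}{\alpha_b}\Big)^{d^{(5)}_\pm}
\Big(\frac{\alpha_b}{\alpha_\mu}\Big)^{d^{(4)}_\pm}\nonumber\\
&&\times\Big[1+\frac{\alpha_\mu J^{(4)}_\pm
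+\alpha_b(J^{(5)}_\pm-J^{(4)}_\pm)
+\alpha_W(b_\pm-J^{(5)}_\pm)}{4\pi}\Big].
\end{eqnarray}
Here $\alpha_{W,b,\mu}$ denote $\alpha_s$ at $m_W$, $m_b$ and $\mu$, and
\begin{equation}
\begin{array}{c|ccccc}
 & d^{(5)} & d^{(4)} & J^{(5)} & J^{(4)} & b\\ \hline
+ & 6/23 & 6/25 & 1.627 & 1.792 & 11/3\\
- & -12/23 & -12/25 & -1.429 & -1.903 & -22/3
\end{array}
\end{equation}
With $\alpha_{W,b,\mu}=0.1203,\ 0.2246,\ 0.253$ for $\mu=3$ GeV, we get
$C_+=0.869$ and $C_-=1.340$, or
\begin{equation}
C_1=-0.235,\qquad C_2=1.105 .
\label{wc}
\end{equation}

\section{The hadronic matrix elements}

\subsection*{Pseudoscalar mesons}

Put $O=Q_2^c$ and $T=(\bar dT^ac)_{\rm V-A}(\bar cT^as)_{\rm V-A}$, so
that $Q_1^c=O/3+2T$. We write their valence contractions between $D^+$
and $D_s^+$ as $f_Df_{D_s}m_Dm_{D_s}$ times $B_1$ and $\epsilon_1$,
respectively. Then
\begin{eqnarray}
W_P&=&-\frac{G_F}{2\sqrt2}\lambda_u\,a_P\,f_Df_{D_s}\sqrt{m_Dm_{D_s}},
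\nonumber\\
a_P&=&\Big(C_2+\frac{C_1}3\Big)B_1+2C_1\epsilon_1 .
\label{WP}
\end{eqnarray}
In the SU(3) limit $B_1$ and $\epsilon_1$ are the bag parameters of the
charm lifetime ratios. Black {\it et al.} \cite{lattice} have calculated
this contraction in lattice QCD, with physical charm and strange valence
quarks. Their $\overline{\rm MS}$ values at 3 GeV are
\begin{equation}
B_1=1.0524(97),\qquad \epsilon_1=-0.2275(76).
\end{equation}
Together with (\ref{wc}) they give
\begin{equation}
a_P=1.19\pm0.06,
\label{aP}
\end{equation}
without factorization and without an expansion in $1/m_c$. The lattice
errors contribute $0.01$. We allow $0.03$ for SU(3) breaking in the bag
parameters. The evanescent operators of \cite{lattice} need not coincide
with those of \cite{bw}. We have not carried out the conversion, which
is of relative order $\alpha_s/4\pi=0.02$, and we allow $0.05$ for it
and for higher orders.

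\subsection*{Vector mesons}

Vacuum saturation now involves $\varepsilon\cdot\varepsilon^*=-1$ in
place of $v\cdot v=1$. We therefore define $a_V$ by
\begin{equation}
W_V=+\frac{G_F}{2\sqrt2}\lambda_u\,a_V\,f_{D^*}f_{D_s^*}
\sqrt{m_{D^*}m_{D_s^*}} .
\label{WV}
\end{equation}
Two limits constrain it. At large $N_c$ the color singlet currents
factorize \cite{bgr}, while $C_1$ and $\epsilon_1$ are both of order
$1/N_c$. Thus $a_{P,V}=1+{\cal O}(1/N_c^2)$.

The other limit is that of a static charm field $c_v$. For either color
structure, let
\begin{equation}
X=(\bar dc_v)_{\rm V-A}(\bar c_vs)_{\rm V-A},\qquad
Y=\bar d(1+\gamma_5)c_v\;\bar c_v(1-\gamma_5)s .
\end{equation}
A Fierz transformation turns $X$ and $-2Y$ into
$(\bar ds)_{\rm V-A}(\bar c_vc_v)_{\rm V\mp A}$, with the same color
indices. The static vector current is independent of the heavy spin, and
the static axial current is that spin. On the ground states, rotational
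invariance then gives
\begin{equation}
X=\alpha+\beta\,\vec\sigma_c\cdot\vec\sigma_l,\qquad
-2Y=\alpha-\beta\,\vec\sigma_c\cdot\vec\sigma_l ,
\end{equation}
where $\vec\sigma_c\cdot\vec\sigma_l$ is $-3$ for the pseudoscalar and
$+1$ for the vector. Eliminating $\alpha$ and $\beta$,
\begin{equation}
X_V=-X_P-\frac43\,(Y_P-X_P).
\label{spin}
\end{equation}
The difference $Y_P-X_P$ vanishes in vacuum saturation. In the
perturbative part of the three-loop sum rules \cite{sr} it is zero for
the singlet. For the octet it is about $-0.003$ of the singlet matrix
element, if the two evanescent parameters there are taken equal. Hence
$a_V\simeq a_P$, up to $\alpha_s(m_c)$ and $1/m_c$ corrections to the
nonfactorizable part, and $W_V$ is opposite in sign to $W_P$. We adopt
\begin{equation}
a_V=1.10\pm0.15,
\label{aV}
\end{equation}
which covers both the large $N_c$ value and the range (\ref{aP}).

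The same Fierz relation shows that the factorized $\rm V+A$ matrix
element between pseudoscalars is $-2$ times the $\rm V-A$ one, and not
equal to it as in \cite{zhang}. The local $b$-quark penguins then
contribute to $|\Delta^B|$ about
\begin{equation}
\frac{G_F|\lambda_t|}{2\sqrt2}
\Big|C_4+\frac{C_3}3-2C_6-\frac{2C_5}3\Big|f_Bf_{B_s}m_B
\lesssim4\times10^{-11}\ {\rm GeV},
\end{equation}
since the combination of coefficients is below $0.1$ \cite{bbl}. This
justifies their neglect.

\subsection*{The $D_s^*\to D\pi$ amplitude}

We divide the amplitude as before, $A=A_W+A_l$. In $A_W$ the initial
$c\bar s$ pair annihilates, and in $A_l$ the charm quark is a spectator.
Let $M=m_{D_s^*}$ and $m=m_{D^*}$, and let $p$ be the pion momentum.
The factorized form of $A_W$ is the product of
\begin{eqnarray}
\langle0|\bar s\gamma^\mu c|D_s^{*+}\rangle
&=&f_{D_s^*}M\varepsilon^\mu,\nonumber\\
\langle D^0\pi^+|\bar c\gamma_\mu d|0\rangle
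&=&f_+(M^2)(p_D-p)_\mu+f_-(M^2)(p_D+p)_\mu ,
\end{eqnarray}
where $f_\pm$ are the form factors of $D\to\pi l\nu$, continued above
threshold. Since $\varepsilon\cdot(p_D+p)=0$, we obtain, up to a phase,
\begin{equation}
A_W(D^0\pi^+)=\sqrt2\,G_F|\lambda_u|\,a_V\,f_{D_s^*}M\,f_+(M^2)\,
\varepsilon\cdot p .
\label{AW}
\end{equation}
If the strong $D^{*+}\to D^0\pi^+$ amplitude is $g\,\varepsilon\cdot p$,
then
\begin{equation}
f_+(s)=\frac{R}{m^2-s}+r(s),\qquad R=\frac12\,g\,m\,f_{D^*},
\label{ff}
\end{equation}
with $r$ regular at $s=m^2$. By (\ref{WV}), the pole term in (\ref{AW})
has the modulus
\begin{equation}
\frac{2\sqrt{Mm}}{M+m}\,\frac{|W_V|}{\delta^{D^*}}\,
g\,|\varepsilon\cdot p| ,
\end{equation}
and the first factor is $0.9997$. This is the mixing amplitude behind
(\ref{naive}). It holds by the definition of $a_V$, so factorization is
needed only for the remainder $r$.

The width $\Gamma(D^{*+}\to D^0\pi^+)=g^2|\vec p\,|^3/(24\pi m^2)$ is
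$56.5$ keV at $|\vec p\,|=39.35$ MeV \cite{pdg}, which gives
$g=16.8(2)$. With $f_{D^*}=223.5(8.4)$ MeV \cite{etm} we find
$R=3.77(15)$ GeV$^2$. The pole term of (\ref{ff}) is then $-9.0(4)$ at
$s=M^2$.

The remainder is small. From $f_+(0)=0.630(5)$ \cite{milc} we have
$r(0)=-0.30$. If $r$ is represented by a pole with any mass above
2.6 GeV, where the excited vector states begin, $r(M^2)$ lies between
$-0.3$ and $-0.9$. The nearby $D\pi$ continuum gives $f_+$ the elastic
$P$-wave phase, about $9\,{\rm MeV}/(2\delta^{D^*})=0.04$, and so an
imaginary part of about $0.4$. We allow the same amount for its real
part and estimate $r(M^2)=-0.6\pm0.5$. Thus
\begin{equation}
|f_+(M^2)|=9.6\pm0.6 .
\end{equation}

It remains to consider $A_l$. At leading order in $N_c$ it is the
emission of the pion from the weak current. Using PCAC for the
$D_s^*\to D$ matrix element, and SU(3) for the $D_s^*DK$ coupling, we get
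\begin{equation}
|A_l^{\rm em}|\simeq\frac{G_F}{\sqrt2}|\lambda_u|f_\pi f_K
\frac{m_K^2}{m_K^2-m_\pi^2}\,g\,|\varepsilon\cdot p|
=4\times10^{-8}\,g\,|\varepsilon\cdot p| .
\label{em}
\end{equation}
This contains the $K-\pi$ mixing but has no $D^*$ pole. It amounts to
3\% of $|A_W|=1.3\times10^{-6}\,g\,|\varepsilon\cdot p|$.

The $D^*$ pole in $A_l$ is proportional to $h_V$. The loop contraction
of $Q_2$ has one color trace where $W$ has two, and that of $Q_1$ carries
$C_1={\cal O}(1/N_c)$. Therefore $h_V/W_V={\cal O}(1/N_c)$. Such terms
are enhanced in kaon decays, so we take their size from data.

The decay $\Omega^-\to\Xi\pi$ is a close analogue of $A_l$. It is a
$P$-wave pion emission from a hadron with no valence $u$ or $c$ quark.
Its width is $2.6\times10^{-15}$ GeV at $|\vec p\,|\simeq293$ MeV, while
the strong width of $\Xi^{*-}$ is $9.9$ MeV at $|\vec p\,|\simeq156$ MeV
\cite{pdg}. After scaling by $|\vec p\,|^3$, the ratio of the weak to the
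strong amplitude is $2.0\times10^{-7}$. Dividing by the U-spin factor
$\sqrt3$ for three strange quarks leaves $1.2\times10^{-7}$, which is 9\%
of the corresponding number for $A_W$. We allow about twice this,
\begin{equation}
|A_l/A_W|\lesssim0.2 ,
\label{Al}
\end{equation}
as an error on the amplitude. This is an estimate and not a proved bound.

\section{Results and discussion}

We use $|\lambda_u|=0.219$, $\delta^D=98.7$ MeV and
$\delta^{D^*}=101.9$ MeV \cite{pdg}, together with $f_D=212.0$ MeV,
$f_{D_s}=249.9$ MeV \cite{flag} and $f_{D_s^*}=268.8(6.6)$ MeV
\cite{etm}. Eqs.~(\ref{WP}) and (\ref{WV}) give
\begin{eqnarray}
W_P&=&-(1.09\pm0.06)\times10^{-7}\ {\rm GeV},\nonumber\\
W_V&=&+(1.23\pm0.18)\times10^{-7}\ {\rm GeV}.
\end{eqnarray}
The first replaces the value $1.4\times10^{-7}$ GeV quoted in
\cite{zhang} for the magnitude of the $D_s^+-D^+$ amplitude.

For $\bar B^0\to D_s^{(*)+}l\bar\nu$ at zero recoil, (\ref{rho}) gives
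the probabilities
\begin{equation}
|\rho|^2=(1.2\pm0.3)\times10^{-12},\qquad
|\rho^*|^2=(1.5\pm0.5)\times10^{-12}.
\end{equation}
In the amplitudes we have allowed 7\% for the terms of order
$\delta/m_c$, and 6\% for a 30\% violation of heavy quark symmetry in a
term of the size (\ref{Al}). These probabilities are more than twenty
times the $5\times10^{-14}$ of \cite{zhang}. To leading order in
$\delta$, (\ref{pole}) extends them to all recoils, and the branching
ratios are about $3\times10^{-14}$ and $7\times10^{-14}$. These channels
remain out of reach.

Our main result follows from (\ref{AW}):
\begin{equation}
\Gamma(D_s^{*+}\to D^0\pi^+)=\frac{G_F^2|\lambda_u|^2}{12\pi}\,
a_V^2f_{D_s^*}^2\,|f_+(M^2)|^2\,|\vec p\,|^3\,
\Big|1+\frac{A_l}{A_W}\Big|^2 .
\label{rate}
\end{equation}
Here $|\vec p\,|=192.1$ MeV. The error of the amplitude is 15\% from
$A_W$ and 20\% from (\ref{Al}), or 25\% in quadrature. The width is
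$(1.0^{+0.6}_{-0.4})\times10^{-14}$ GeV.

Both $A_W$ and the $D^*$ pole of $A_l$ are pure $\Delta I=1/2$, so the
$\Delta I=3/2$ amplitude is of the order of (\ref{em}). These decays
thus obey a $\Delta I=1/2$ rule, with
\begin{equation}
\frac{\Gamma(D_s^{*+}\to D^+\pi^0)}{\Gamma(D_s^{*+}\to D^0\pi^+)}
\simeq\frac12\Big(\frac{189.8}{192.1}\Big)^3=0.48
\end{equation}
to about 10\%, independently of $a_V$ and $h_V$. With the lattice value
$58.7(5.4)$ eV for the total width \cite{meng}, we find
\begin{eqnarray}
{\cal B}(D_s^{*+}\to D^0\pi^+)&=&(1.7^{+1.0}_{-0.8})\times10^{-7},
\nonumber\\
{\cal B}(D_s^{*+}\to D^+\pi^0)&=&(0.8^{+0.5}_{-0.4})\times10^{-7},
\end{eqnarray}
and $(2.5^{+1.4}_{-1.1})\times10^{-7}$ for their sum.

The error quoted in \cite{meng} is only statistical. The total width and
$f_{D_s^*}$ can both be removed by dividing (\ref{rate}) by the leptonic
width $G_F^2|V_{cs}|^2f_{D_s^*}^2M^3/12\pi$:
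\begin{equation}
\frac{\Gamma(D_s^{*+}\to D^0\pi^+)}{\Gamma(D_s^{*+}\to e^+\nu)}
\simeq|V_{cd}|^2a_V^2\,|f_+(M^2)|^2\frac{|\vec p\,|^3}{M^3}
=(4.2^{+2.4}_{-1.9})\times10^{-3}.
\end{equation}
The measured leptonic branching ratio,
$(2.1^{+1.2}_{-0.9}\pm0.2)\times10^{-5}$ \cite{bes}, then gives a central
value $0.9\times10^{-7}$ for $D^0\pi^+$, consistent with the above.

For comparison, the probabilities of \cite{zhang} correspond to
branching ratios of about $10^{-13}$ for the mixing induced
$D^+\to\phi\bar l\nu$ and $5\times10^{-15}$ for the $\bar B^0$ channels.
The decay $D_s^*\to D\pi$ exceeds the larger of these by six orders of
magnitude. Its branching ratio is also above those of all the heavy
flavor conserving meson decays in \cite{fm}, and its final state can be
fully reconstructed.

The cross section for $e^+e^-\to D_s^*D_s$ is about 0.9 nb near 4.17 GeV
\cite{cleo}. A tau-charm factory \cite{stcf} would therefore produce
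some 200 of these decays per ab$^{-1}$. They appear as $D_s^-D^0\pi^+$,
$D_s^-D^+\pi^0$ and the conjugate states, which the strong and
electromagnetic interactions cannot produce. We have not studied
efficiencies or backgrounds, so we do not claim that an observation is
assured. The rate alone, however, no longer excludes one in the standard
model.

The two largest errors, (\ref{aV}) and (\ref{Al}), are estimates. The
first could be removed by repeating the calculation of \cite{lattice}
with vector sources. A measurement of (\ref{rate}) would then give access
to the $s-d$ transition of a single light quark bound to a heavy one.

\end{document}
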